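\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Rank and Length of Integral Factorial Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B65 (Primary); 11K38, 33C70, 52C35 (Secondary)}
\keywords{Factorial ratios, Landau's criterion, hypergeometric series, toric arrangements, wall-crossing, Sylvester--Gallai theorem, discrepancy}

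\begin{abstract}
Consider an integer-valued ratio of factorials of linear forms, with $D$ more factorials in the denominator than in the numerator. We prove that it depends on at most $2D$ independent parameters. This is sharp, and replaces Soundararajan's bound $3D^2-1$. We also classify the ratios with exactly $2D$ parameters: they are the products of $D$ classical two-parameter ratios in independent variables. In contrast, we show that the number of factorials can be as large as a constant times $D^2$. This matches the known upper bound up to a factor $(\log\log D)^2$, and yields irreducible ratios with $D$ arbitrarily large. The proofs combine an analysis of Landau's step function near its walls with Hansen's higher-dimensional Sylvester--Gallai theorem and the partial colouring method.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell_1,\dots,\ell_K,m_1,\dots,m_L$ be integral linear forms on $\RR^r$, $r\ge 1$, which span the dual space and are simultaneously positive at some point. Suppose that $\sum_i\ell_i=\sum_j m_j$ and that $\ell_i\ne m_j$ for all $i$ and $j$. The expression
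\begin{equation}
\label{eq:ratio}
R(n)=\frac{\ell_1(n)!\cdots\ell_K(n)!}{m_1(n)!\cdots m_L(n)!}
\end{equation}
is called an \emph{integral factorial ratio} if it is an integer for every $n\in\ZZ^r$ at which all of the forms are positive. Its \emph{rank} is $r$, its \emph{height} is $D=L-K$, and its \emph{length} is $K+L$. Binomial coefficients have rank two and height one. Chebyshev's ratio $(30n)!\,n!/\big((15n)!\,(10n)!\,(6n)!\big)$ has rank one and height one.

Landau~\cite{Landau} gave a criterion for integrality in 1900, but a classification is known only in height one. There Rodriguez-Villegas~\cite{RV} showed that integrality in rank one is equivalent to algebraicity of the generating series. Bober~\cite{Bober} then used the work of Beukers--Heckman~\cite{BH} to prove a conjecture of Vasyunin~\cite{Vasyunin}: apart from 52 sporadic examples and their dilates, every ratio of rank one and height one is a specialization of one of
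\begin{align}
\label{eq:three}
\frac{(x+y)!}{x!\,y!}, &&
\frac{(2x)!\,(2y)!}{x!\,y!\,(x+y)!}, &&
\frac{(2x)!\,y!}{x!\,(2y)!\,(x-y)!}.
\end{align}
Borisov~\cite{Borisov} related the subject to cyclic quotient singularities and to the Nyman--Beurling criterion for the Riemann Hypothesis. In larger height, the first two problems are to find how large the rank and the length can be. For both, the known upper bounds are roughly quadratic in $D$, whereas products of ratios of height one give linear lower bounds. We determine the maximal rank exactly, together with all the ratios that attain it, and we determine the exponent of growth of the maximal length.

\subsection{The Rank}

\begin{theorem}
\label{thm:rank}
Let $R$ be an integral factorial ratio of rank $r$ and height $D$. Then:
\begin{enumerate}
\item $r\le 2D$;
\item $r=2D$ if and only if $R=\prod_{i=1}^D R_i(x_i,y_i)$, where each $R_i$ is one of the three ratios \eqref{eq:three} and the linear forms $x_1,y_1,\dots,x_D,y_D$ are linearly independent.
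\end{enumerate}
\end{theorem}

A ratio of rank one has the form $\prod_i(a_in)!/\prod_j(b_jn)!$ with $a_i$, $b_j$ positive integers, and we identify it with the point $(a_1,\dots,a_K,b_1,\dots,b_L)\in\RR^{K+L}$. Soundararajan~\cite{Sound} proved that the points of height $D$ lie on finitely many linear subspaces of dimension at most $3D^2-1$. Theorem~\ref{thm:rank} gives the optimal form of his result.

\begin{corollary}
\label{cor:subspaces}
The integral factorial ratios of rank one and height $D$ lie on finitely many linear subspaces of dimension at most $2D$. The number $2D$ cannot be lowered for any $D\ge 1$.
\end{corollary}

\begin{example}
In height two the earlier bound allows families with eleven parameters. In fact there are at most four parameters. Up to changes of variables and reordering, the families with four parameters are the six products of two ratios from \eqref{eq:three}.
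\end{example}

\subsection{The Length}

Let $N(D)$ be the largest length of an integral factorial ratio of height $D$. Restricting to a general rational line shows that it suffices to consider rank one. Bell--Bober~\cite{BB} proved Borisov's conjecture that $N(D)$ is finite, with $N(D)\ll D^2(\log D)^2$ for large $D$. Bombieri--Bourgain, in unpublished work, and Soundararajan~\cite{Sound} improved this to
\begin{equation}
\label{eq:upper}
N(D)\ll D^2(\log\log D)^2.
\end{equation}
We know of no earlier examples whose length grows faster than linearly in $D$. Nonetheless the exponent in \eqref{eq:upper} is correct.

\begin{theorem}
\label{thm:length}
There is an absolute constant $c>0$ such that, whenever $1\le r\le 2D$, there is an integral factorial ratio of rank $r$, height $D$, and length at least $c(2D-r)^2$. In particular $N(D)\ge cD^2$, and so $N(D)=D^{2+o(1)}$.
\end{theorem}

Call a ratio of rank one \emph{irreducible} if it cannot be obtained by multiplying two integral factorial ratios of rank one and cancelling common factorials. Soundararajan~\cite{Sound:irreducible} constructed many irreducible families of height two.

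\begin{corollary}
\label{cor:irreducible}
For infinitely many $D$ there is an irreducible integral factorial ratio of height $D$ and length at least $cD^2$.
\end{corollary}

\begin{remark}
We do not close the gap of $(\log\log D)^2$ between Theorem~\ref{thm:length} and \eqref{eq:upper}. Nor do we classify the ratios of rank less than $2D$; that problem remains open even for $D=2$.
\end{remark}

\subsection{The Method and the Work of Bell--Bober and Soundararajan}

Landau's criterion says that a certain sum $g$ of sawtooth functions on $\RR^r$ satisfies $|g|\le D/2$. The bounds in \cite{BB,Sound} come from lower estimates for the mean square of $g$. Mean squares add over independent variables, so this method leads to a bound on $r$ that is quadratic in $D$.

We work with the oscillation $\sup g-\inf g$, which also adds over independent variables. Averaging $g$ over a subtorus deletes all terms whose forms lie outside a chosen subspace, and does not increase the oscillation. Hansen's generalization~\cite{Hansen} of the Sylvester--Gallai theorem supplies a subspace on which one of the surviving directions is independent of the others. Each application costs two dimensions and gains one unit of oscillation. This way of iterating Hansen's theorem is due to Bonnice--Edelstein~\cite{BE}, who used it to find flats spanned by independent points and containing no further points of a given configuration. To treat the case of equality, we compare the values of $g$ on and near a wall along which its supremum is approached.

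For Theorem~\ref{thm:length} we multiply $n$ binomial coefficients with exponents $0$ and $\pm1$, and then clear denominators using only $O(\sqrt n)$ central binomial coefficients. The exponents are chosen by the partial colouring method of Beck~\cite{Beck} and Spencer~\cite{Spencer}, combined with a dyadic decomposition as in the work of Matou\v{s}ek--Spencer~\cite{MS} on arithmetic progressions.

\subsection{A Note on Hypotheses}

The results on oscillation, Proposition~\ref{pro:bound} and Theorem~\ref{thm:equality}, do not use the condition $\sum_i\ell_i=\sum_jm_j$, and they allow each sawtooth function to be translated by an arbitrary real number. We have to drop that condition in order to argue by induction, because averaging does not preserve it.

\subsection{Plan of the Paper}

In \S\ref{sec:sawtooth} we introduce sawtooth sums and restate integrality in terms of them. We prove Theorem~\ref{thm:rank} and Corollary~\ref{cor:subspaces} in \S\ref{sec:rank}, and Theorem~\ref{thm:length} and Corollary~\ref{cor:irreducible} in \S\ref{sec:length}.

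\subsection{Notation}

\begin{itemize}
\item $M=\Hom(\ZZ^r,\ZZ)$ is the lattice of integral linear forms, and $M_\QQ=M\otimes\QQ$.
\item $F^*=\Hom_\QQ(F,\RR)$ for a subspace $F\subset M_\QQ$; this is a quotient of $\RR^r$.
\item $\psi(t)=t-\lfloor t\rfloor-\frac12$ for $t\notin\ZZ$, and $\psi(t)=0$ for $t\in\ZZ$.
\item $|v|$ is the Euclidean norm of a vector $v$, and logarithms are natural.
\end{itemize}

\section{Sawtooth Sums}
\label{sec:sawtooth}

In this section we set up the class of functions on which our induction runs. We define it in \S\ref{sec:walls}, prove two basic facts about oscillation in \S\ref{sec:averaging}, and make the connection with factorial ratios in \S\ref{sec:Landau}.

\subsection{Directions, Walls, and Chambers}
\label{sec:walls}

A \emph{profile} is a function $\phi(t)=\sum_c n_c\,\psi(t-c)$, where $c$ runs over a non-empty finite subset of $\RR/\ZZ$ and the $n_c$ are non-zero integers. A profile has period one and mean zero, and it jumps by $-n_c$ at $c$. Since $\psi$ is odd, $\phi(-t)$ is also a profile.

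\begin{definition}
A \emph{sawtooth sum} is a function on $\RR^r$ of the form
\[
g=\sum_{u\in U}\phi_u\circ u,
\]
where $U\subset M$ is a finite set of pairwise non-proportional primitive forms and each $\phi_u$ is a profile. The elements of $U$ are the \emph{directions} of $g$, and the \emph{rank} of $g$ is the dimension of their span. For a subspace $F\subset M_\QQ$ we set
\[
g_F=\sum_{u\in U\cap F}\phi_u\circ u.
\]
We regard $g_F$ either as a function on $\RR^r$ or as a function on $F^*$.
\end{definition}

A \emph{wall} of $g$ is a hyperplane $\{u=c\}$, where $u\in U$ and $c\in\RR$ is a point at which $\phi_u$ jumps. Points that lie on no wall are \emph{regular}, and the connected components of the set of regular points are \emph{chambers}. Two properties are immediate from the definition:
\begin{itemize}
\item there is a single affine function $A$ such that $g-A$ is an integer constant on each chamber;
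\item at a point that lies on exactly one wall, the two one-sided limits of $g$ differ by a non-zero integer.
\end{itemize}
We always take $\sup g$ and $\inf g$ over the regular points, and we write $\osc g=\sup g-\inf g$. The second property gives:
\begin{equation}
\label{eq:one}
\osc g\ge 1\qquad\text{whenever $U\ne\emptyset$.}
\end{equation}

\subsection{Averaging}
\label{sec:averaging}

\begin{lemma}
\label{lem:averaging}
Let $g$ be a sawtooth sum with set of directions $U$.
\begin{enumerate}
\item For every subspace $F\subset M_\QQ$ we have $\inf g\le\inf g_F$ and $\sup g_F\le\sup g$.
\item Suppose that $F_1,\dots,F_k$ are linearly independent subspaces whose union contains $U$. Then $\sup g=\sum_i\sup g_{F_i}$ and $\inf g=\sum_i\inf g_{F_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subset\RR^r/\ZZ^r$ be the subtorus on which the characters in $F\cap M$ are trivial. If $u\in U\setminus F$ then $u\colon T\to\RR/\ZZ$ is surjective, so it carries Haar measure to Haar measure. Let $x$ be regular for $g_F$. Then $x+y$ is regular for $g$ for almost all $y\in T$. Since profiles have mean zero,
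\[
\int_T g(x+y)\,dy=g_F(x).
\]
This proves (1). Part (2) holds because $g=\sum_ig_{F_i}$ and the map $\RR^r\to\prod_iF_i^*$ is surjective.
\end{proof}

\subsection{Landau's Criterion}
\label{sec:Landau}

Let the forms $\ell_i$, $m_j$ be as in the Introduction, but do not assume that \eqref{eq:ratio} is integral. Let $C$ be the open cone on which all of the forms are positive. Set
\begin{align*}
f=\sum_i\lfloor\ell_i\rfloor-\sum_j\lfloor m_j\rfloor
&&\text{and}&&
g=\sum_j\psi\circ m_j-\sum_i\psi\circ\ell_i.
\end{align*}
We call $f$ the \emph{Landau function} of $R$. Say that a point is \emph{general} if none of the forms takes an integer value there. Because $\sum_i\ell_i=\sum_jm_j$, the function $f$ is $\ZZ^r$-periodic and $f=g+D/2$ at general points.

\begin{lemma}[Landau~\cite{Landau}]
\label{lem:Landau}
The ratio $R$ is integral if and only if $f\ge0$ at all general points.
\end{lemma}

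\begin{proof}
For $n\in C\cap\ZZ^r$, the exponent of a prime $p$ in $R(n)$ is $\sum_{k\ge1}f(n/p^k)$. For any $x$ we have $f(x)=f(x+y)$ for all sufficiently small $y\in C$. So if $f\ge0$ at general points then $f\ge0$ everywhere, and $R$ is integral.

Suppose instead that $f<0$ at a general point. By periodicity, $f<0$ on some ball $B\subset C$. For each large prime $p$ there is $n\in\ZZ^r$ with $n/p\in B$, and all of the forms take values in $(0,1)$ at $n/p^k$ for $k\ge2$. The exponent of $p$ in $R(n)$ is then $f(n/p)<0$.
\end{proof}

\begin{lemma}
\label{lem:dictionary}
The function $g$ is a sawtooth sum of rank $r$, and its directions are the primitive forms proportional to the $\ell_i$ and $m_j$, taken positive on $C$. If $R$ is integral then $\osc g\le D$.
\end{lemma}

\begin{proof}
Let $u$ be one of these primitive forms. The terms of $g$ whose forms are proportional to $u$ add up to $\sum_{k\ge1}e_k\psi(ku)$ with $e_k\in\ZZ$. Not all $e_k$ vanish, because $\ell_i\ne m_j$. If $k$ is the largest index with $e_k\ne0$ then this sum jumps at $u=1/k$. The identity $\psi(kt)=\sum_{i=0}^{k-1}\psi(t-i/k)$ now shows that it is a profile. This proves the first statement. If $R$ is integral then $g\ge-D/2$ at general points, and hence at regular points. As $g$ is odd, we also have $g\le D/2$ there.
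\end{proof}

\section{Ratios of Large Rank}
\label{sec:rank}

In this section we prove Theorem~\ref{thm:rank}. We bound the rank of a sawtooth sum in \S\ref{sec:bound}, describe the case of equality in \S\ref{sec:blocks} and \S\ref{sec:equality}, and return to factorial ratios in \S\ref{sec:completing} and \S\ref{sec:subspaces}.

\subsection{The Lower Bound for the Oscillation}
\label{sec:bound}

We use the following result. It is trivial for $d=2$, and for $d=3$ it is the Sylvester--Gallai theorem.

\begin{theorem}[Hansen~\cite{Hansen}]
\label{thm:Hansen}
Let $U$ be a finite set of pairwise non-proportional non-zero vectors that spans a real vector space of dimension $d\ge2$. Then there is a hyperplane $H$, spanned by elements of $U$, such that all but one of the elements of $U\cap H$ lie in a subspace $F\subset H$ of dimension $d-2$.
\end{theorem}

Write $\ell$ for the exceptional element. Since $U\cap H$ spans $H$, we have that $\ell\notin F$ and that $U\cap F$ spans $F$. If $U$ is the set of directions of a sawtooth sum $g$ then $F$ and $H$ are rational, $g_F$ has rank $d-2$, and Lemma~\ref{lem:averaging} gives
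\begin{equation}
\label{eq:chain}
\osc g\ \ge\ \osc g_H\ =\ \osc g_F+\osc\phi_\ell.
\end{equation}

\begin{proposition}
\label{pro:bound}
A sawtooth sum $g$ of rank $d$ satisfies $\osc g\ge\lceil d/2\rceil$.
\end{proposition}

\begin{proof}
This is trivial for $d=0$, and it is \eqref{eq:one} for $d=1$. For $d\ge2$, induction and \eqref{eq:one} show that the right-hand side of \eqref{eq:chain} is at least $\lceil(d-2)/2\rceil+1$.
\end{proof}

\subsection{Blocks}
\label{sec:blocks}

A \emph{block} is a sawtooth sum of rank two and oscillation one.

\begin{lemma}
\label{lem:block}
Let $g$ be a block, and let $\Pi$ be the span of its directions. Then:
\begin{enumerate}
\item $g$ is constant on each chamber, with value either $\inf g$ or $\sup g$;
\item if $v\in\Pi$ is non-zero then, for all $t\in\RR$ outside a countable set, there is a regular point $x$ with $v(x)=t$ and $g(x)=\inf g$.
\end{enumerate}
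\end{lemma}

\begin{proof}
We work in the plane $\Pi^*$. At a point that lies on exactly one wall, the one-sided limits of $g$ differ by at least one, so they are $\inf g$ and $\sup g$. It follows that the affine function $A$ from \S\ref{sec:walls} is constant along each wall. There are two non-parallel walls, so $A$ is constant. Thus $g$ is constant on each chamber. Every chamber has an edge, and (1) follows.

For (2), exclude the values taken by $v$ at the points where two walls meet. For any other $t$, the line $\{v=t\}$ is not a wall, and it crosses some wall at a point that lies on no other wall. On one side of that point we have $g=\inf g$.
\end{proof}

\subsection{The Case of Equality}
\label{sec:equality}

\begin{theorem}
\label{thm:equality}
Let $g$ be a sawtooth sum of rank $2D$ with $\osc g\le D$, where $D\ge 1$. Then there are linearly independent planes $\Pi_1,\dots,\Pi_D\subset M_\QQ$ such that every direction of $g$ lies in one of them and each $g_{\Pi_i}$ is a block.
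\end{theorem}

\begin{proof}
We argue by induction on $D$. The case $D=1$ follows from \eqref{eq:one}, so let $D\ge2$. Let $U$ be the set of directions of $g$ and let $E$ be its span. Choose $F$, $\ell$, and $H$ as in \S\ref{sec:bound}. By Proposition~\ref{pro:bound}, equality holds in \eqref{eq:chain}, with $\osc g_F=D-1$ and $\osc\phi_\ell=1$. Lemma~\ref{lem:averaging} then gives
\begin{align}
\label{eq:extremes}
\sup g=\sup g_F+\sup\phi_\ell
&&\text{and}&&
\inf g=\inf g_F+\sup\phi_\ell-1.
\end{align}
By induction, $F=\Pi_1\oplus\dots\oplus\Pi_{D-1}$ and $g_F$ is the sum of the blocks $g_{\Pi_i}$. By Lemma~\ref{lem:block}(1), the regular points of $F^*$ at which $g_F=\sup g_F$ form a non-empty open set $\Omega$. At a jump of $\phi_\ell$ the one-sided limits are $\inf\phi_\ell$ and $\sup\phi_\ell$. After replacing $\ell$ by $-\ell$ if necessary, we can therefore fix a jump $c\in\RR$ such that
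\[
\phi_\ell(c+\delta)=\sup\phi_\ell+O(\delta)\qquad\text{as $\delta\to0^+$.}
\]
We will study $g$ on the wall $\{\ell=c\}$ and just beyond it.

Choose $w\in E\setminus H$. Write points of $E^*$ as $(x,\ell,w)$, where $x\in F^*$. Each element of $U\setminus H$ spans, together with $\ell$, a plane. Let $P_1,\dots,P_s$ be the distinct planes that arise in this way; note that $s\ge1$. The plane $P_j$ has a basis $\ell$, $w+v_j$ with $v_j\in F$, and the $v_j$ are distinct. Collecting the directions in $P_j$ other than $\ell$, we obtain
\begin{equation}
\label{eq:decomposition}
g(x,\ell,w)=g_F(x)+\phi_\ell(\ell)+\sum_{j=1}^sh_j\big(\ell,w+v_j(x)\big).
\end{equation}
Here $h_j$ is a non-zero sawtooth sum, viewed as a function on $P_j^*=\RR^2$, and none of its walls is parallel to the line $\{\ell=c\}$. The functions $h_j$ have a common period $p$ in the second variable, and have mean zero in that variable for each value of the first.

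It suffices to show that $s=1$. Indeed we can then take $\Pi_D=P_1$, and $g_{P_1}$ is a block by Lemma~\ref{lem:averaging}(2).

\medskip\noindent\emph{Step 1: each $h_j$ vanishes along $\ell=c$.}
Let $Z_j$ be the set of $y\in\RR$ such that $(c,y)$ lies on a wall of $h_j$. This is a finite union of cosets of $p\ZZ$. Since the $v_j$ are distinct, we can choose $x_0\in\Omega$ such that the sets $Z_j-v_j(x_0)$ are pairwise disjoint. For $w$ outside these sets, put
\[
k(w)=\sum_{j=1}^sh_j\big(c,w+v_j(x_0)\big).
\]
The point $(x_0,c+\delta,w)$ is regular for small $\delta>0$. By \eqref{eq:extremes} and \eqref{eq:decomposition}, the value of $g$ there tends to $\sup g+k(w)$ as $\delta\to0^+$. Hence $k\le0$. But $k$ is piecewise affine and has mean zero, so $k=0$.

Near a point of $Z_j-v_j(x_0)$, all summands of $k$ other than the $j$th are continuous. So the function $y\mapsto h_j(c,y)$ has equal one-sided limits at each point of $Z_j$. Away from $Z_j$ it has constant slope. As it is periodic and has mean zero, we conclude that
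\begin{equation}
\label{eq:vanishing}
h_j(c,y)=0\qquad\text{for all $y\notin Z_j$.}
\end{equation}

\medskip\noindent\emph{Step 2: the shape of $h_j$ just beyond the wall.}
Away from its walls, $h_j$ is congruent modulo $\ZZ$ to an affine function. By \eqref{eq:vanishing}, this affine function can be taken to be $\alpha_j(\ell-c)$ for some $\alpha_j\in\RR$. Thus at regular points we have
\[
h_j(c+\delta,y)=\alpha_j\delta+n_j(\delta,y)\qquad\text{with $n_j(\delta,y)\in\ZZ$.}
\]
The walls of $h_j$ have finitely many slopes and are transverse to $\{\ell=c\}$. So there is a constant $B$ such that the segment from $(c,y)$ to $(c+\delta,y)$ meets no wall when $\dist(y,Z_j)>B\delta$. By \eqref{eq:vanishing},
\begin{equation}
\label{eq:support}
n_j(\delta,y)=0\qquad\text{if $\dist(y,Z_j)>B\delta$.}
\end{equation}
From now on $\delta>0$ is small, and is chosen so that for each $j$ the line $\{\ell=c+\delta\}$ contains no point where two walls of $h_j$ meet. This excludes only countably many values. The line crosses a wall of $h_j$, so $n_j(\delta,\cdot)$ is non-zero on some open interval $J_j$ of regular points.

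We claim that $n_j(\delta,y)\le0$ at all regular points. Suppose that $n_j(\delta,y)\ge1$, and put $w=y-v_j(x_0)$. By \eqref{eq:support}, $w$ is within $B\delta$ of $Z_j-v_j(x_0)$. The sets $Z_i-v_i(x_0)$ are at positive distance from each other. So for small $\delta$ the point $(x_0,c+\delta,w)$ is regular, and $n_i\big(\delta,w+v_i(x_0)\big)=0$ for all $i\ne j$. Therefore
\[
g(x_0,c+\delta,w)\ge\sup g+1-O(\delta),
\]
which is impossible. This proves the claim. In particular $n_j(\delta,\cdot)\le-1$ on $J_j$.

\medskip\noindent\emph{Step 3: there is only one plane.}
Suppose that $s\ge2$. The form $v_1-v_2\in F$ has a non-zero component in some $\Pi_i$. In each of the other factors of $F^*=\Pi_1^*\times\dots\times\Pi_{D-1}^*$, fix a regular point where the corresponding block attains its infimum. Applying Lemma~\ref{lem:block}(2) in the factor $\Pi_i^*$, we find a regular point $x_1\in F^*$ such that
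\begin{align*}
g_F(x_1)=\inf g_F&&\text{and}&&v_1(x_1)-v_2(x_1)\in J_1-J_2.
\end{align*}
The set of $w$ with $w+v_1(x_1)\in J_1$ and $w+v_2(x_1)\in J_2$ is then a non-empty open interval. Choose $w$ in it such that $(x_1,c+\delta,w)$ is regular. By Step~2 and \eqref{eq:extremes},
\[
g(x_1,c+\delta,w)\le\inf g_F+\sup\phi_\ell-2+\delta\sum_j|\alpha_j|=\inf g-1+O(\delta).
\]
This is a contradiction for small $\delta$. Hence $s=1$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:rank}}
\label{sec:completing}

Part (1) follows from Lemma~\ref{lem:dictionary} and Proposition~\ref{pro:bound}. A product as in part (2) has rank $2D$, so it remains to prove the converse.

Suppose that $r=2D$, and let $\Pi_1,\dots,\Pi_D$ be the planes given by Theorem~\ref{thm:equality}. By Lemma~\ref{lem:dictionary}, each of the forms in \eqref{eq:ratio} lies in exactly one of these planes. Thus $R=R_1\cdots R_D$, where $R_i$ consists of the factorials whose forms lie in $\Pi_i$. Let $D_i$ be the number of factorials in the denominator of $R_i$ minus the number in its numerator.

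By Lemma~\ref{lem:block}(1), $g_{\Pi_i}$ is constant on chambers. This says that the forms in the numerator and in the denominator of $R_i$ have the same sum. The function $g_{\Pi_i}$ is odd and takes two values that differ by one, so these values are $\pm\frac12$. At points of $C$ near the origin it equals $-D_i/2$. Hence $D_i=\pm1$, and as $\sum_iD_i=D$ we have $D_i=1$ for all $i$. By Lemma~\ref{lem:Landau}, $R_i$ is an integral factorial ratio of rank two and height one.

The forms in $R_i$ embed $\Pi_i^*$ as a plane $W$ in $\RR^{N}$, where $N$ is the length of $R_i$. This plane contains infinitely many pairwise non-proportional integral factorial ratios of rank one and height one. By Bober's theorem, recalled in the Introduction, all but finitely many of them are specializations of the ratios \eqref{eq:three}. Cancellation occurs in such a specialization for only finitely many values of $x/y$. Thus $W$ shares infinitely many lines with one of the finitely many planes obtained from \eqref{eq:three} by ordering the factorials. It therefore equals that plane. So $R_i$ is one of the ratios \eqref{eq:three}, evaluated at a basis $x_i$, $y_i$ of $\Pi_i$. \qed

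\subsection{Proof of Corollary~\ref{cor:subspaces}}
\label{sec:subspaces}

We use a theorem of Lawrence~\cite{Lawrence}: if $\cO$ is an open subset of $(\RR/\ZZ)^N$ then there are finitely many closed subgroups disjoint from $\cO$ such that every closed subgroup disjoint from $\cO$ is contained in one of them.

Since $N(D)$ is finite~\cite{BB}, we may fix $K$ and $L$. Let $\cO\subset(\RR/\ZZ)^{K+L}$ be the open set of points $(x,y)$ with all co-ordinates non-zero and
\[
\sum_j\psi(y_j)-\sum_i\psi(x_i)<-D/2.
\]
For each of the finitely many subgroups given by Lawrence's theorem, intersect its Lie algebra with the hyperplane $\sum_ix_i=\sum_jy_j$. This gives finitely many rational subspaces of $\RR^{K+L}$.

Let $(a,b)$ be an integral factorial ratio of rank one. By Lemma~\ref{lem:Landau}, the circle $\{(at,bt):t\in\RR/\ZZ\}$ is disjoint from $\cO$. So $(a,b)$ lies in one of our subspaces, say $W$. The co-ordinate functions restrict to forms on $W$ that are integral on $W\cap\ZZ^{K+L}$ and span the dual space. They are positive at $(a,b)$, and $x_i\ne y_j$ on $W$ because $a_i\ne b_j$. The image of $W$ in the torus is disjoint from $\cO$, so by Lemma~\ref{lem:Landau} these forms define an integral factorial ratio of rank $\dim W$ and height $D$. Theorem~\ref{thm:rank} gives $\dim W\le2D$.

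Finally, the products of $D$ binomial coefficients in which no cancellation occurs are Zariski dense in a subspace of dimension $2D$. They cannot be covered by finitely many subspaces of smaller dimension. \qed

\section{Ratios of Large Length}
\label{sec:length}

We now turn to Theorem~\ref{thm:length}. Let $n=2^m$ with $m\ge1$. Our ratios have the form
\begin{equation}
\label{eq:long}
R(k)=\prod_{a=1}^n\binom{(2a+1)k}{k}^{\epsilon_a}\ \prod_{j=1}^{m+2}\binom{2^jk}{2^{j-1}k}^{c_j},
\end{equation}
where $\epsilon_a\in\{-1,0,1\}$ and the $c_j$ are positive integers. We recall the partial colouring lemma in \S\ref{sec:colouring}, use it to choose the exponents in \S\ref{sec:exponents}, and check integrality in \S\ref{sec:end}.

\subsection{Partial Colourings}
\label{sec:colouring}

The following is a standard form of the entropy method \cite{Beck,Spencer,MS}. We include the proof in order to fix the constants.

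\begin{lemma}
\label{lem:colouring}
Let $(v_i)$ be a finite family of vectors in $\RR^n$, and let $\lambda_i\ge5$ be real numbers such that $\sum_ie^{-\lambda_i^2/4}\le n/10$. Then there is $\epsilon\in\{-1,0,1\}^n$, with more than $n/4$ non-zero entries, such that $|\epsilon\cdot v_i|\le\lambda_i|v_i|$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that all $v_i$ are non-zero. Choose $\chi\in\{\pm1\}^n$ uniformly at random. Let $Y_i$ be the integer nearest to $\chi\cdot v_i/(2\lambda_i|v_i|)$, rounding down in case of a tie, and put $\theta=e^{-\lambda_i^2/2}$. By Hoeffding's inequality, the probability that $|Y_i|\ge q$ is at most $2\theta^{(2q-1)^2}$ for each integer $q\ge1$. So the expectation of $|Y_i|$ is at most $3\theta$. Apply Gibbs' inequality with the probability distribution $q\mapsto\frac{1-\theta}{1+\theta}\theta^{|q|}$ on $\ZZ$. This bounds the entropy of $Y_i$ by
\[
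\log\frac{1+\theta}{1-\theta}+3\theta\log\frac1\theta
\le\Big(3+\tfrac32\lambda_i^2\Big)e^{-\lambda_i^2/2}
\le e^{-\lambda_i^2/4}.
\]
The entropy of the vector $(Y_i)$ is therefore at most $n/10$. Hence this vector is constant on some set $S\subset\{\pm1\}^n$ of probability at least $e^{-n/10}$.

By Hoeffding's inequality again, a Hamming ball of radius $n/4$ has probability at most $e^{-n/8}$. So $S$ contains points $\chi$ and $\chi'$ that differ in more than $n/4$ places. Take $\epsilon=(\chi-\chi')/2$.
\end{proof}

\subsection{Choosing the Exponents}
\label{sec:exponents}

The Landau function of $\binom{(2a+1)k}{k}$ is
\[
\beta_a(t)=\lfloor(2a+1)t\rfloor-\lfloor2at\rfloor-\lfloor t\rfloor\in\{0,1\}.
\]
Write $\beta(t)=(\beta_1(t),\dots,\beta_n(t))$. For $1\le j\le m+2$, set
\[
c_j=\bigg\lceil15\sqrt n\,\sum_{i\ge j}\sqrt i\;2^{-i/2}\bigg\rceil.
\]
There is an absolute constant $C_0$ such that
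\begin{equation}
\label{eq:budget}
\sum_{j=1}^{m+2}c_j\le m+2+15\sqrt n\,\sum_{i\ge1}i^{3/2}\,2^{-i/2}\le C_0\sqrt n.
\end{equation}

\begin{proposition}
\label{pro:signs}
There is $\epsilon\in\{-1,0,1\}^n$, with more than $n/4$ non-zero entries, such that
\[
|\epsilon\cdot\beta(t)|\le c_j\qquad\text{whenever $1\le j\le m+2$ and $0\le t<2^{1-j}$.}
\]
\end{proposition}

\begin{proof}
Fix $j$, and put $\tau=2^{1-j}$ and $s=2n\tau=2^{m+2-j}$. On $[0,\tau)$ the function $\beta_a$ changes value at most $(4a+1)\tau$ times. The total number of changes over all $a$ is thus at most $5n^2\tau=\frac52ns$. For $t\in[0,\tau)$ we also have
\[
\sum_{a=1}^n\beta_a(t)\le\sum_{b=0}^{2n}\big(\lfloor(b+1)t\rfloor-\lfloor bt\rfloor\big)=\lfloor(2n+1)t\rfloor\le2s.
\]
Let $t$ increase from $0$ towards $\tau$. When several entries of $\beta(t)$ change at once, change them one at a time, starting with those that go from $1$ to $0$. This produces a sequence $p_0=0,p_1,\dots,p_N$ in $\{0,1\}^n$ such that:
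\begin{itemize}
\item $N\le\frac52ns$, and consecutive terms differ in one entry;
\item $|p_i|^2\le2s$ for all $i$;
\item every $\beta(t)$ with $0\le t<\tau$ is one of the $p_i$.
\end{itemize}
Define families of vectors by
\begin{align*}
\cV_{j,0}&=\big(p_i: 0\le i\le N,\ \text{$s$ divides $i$}\big),\\
\cV_{j,k}&=\big(p_i-p_{i-s/2^k}: 0<i\le N,\ \text{$s/2^k$ divides $i$}\big),&&1\le k\le m+2-j.
\end{align*}
For each $k\ge0$, the family $\cV_{j,k}$ has at most $4n\cdot2^k$ members, and each member $v$ satisfies
\[
|v|^2\le2s/2^k=8n\cdot2^{-j-k}.
\]
Rounding $i$ down to multiples of $s,s/2,\dots,1$ in turn expresses $p_i$ as a sum of at most one vector from each $\cV_{j,k}$.

Now take all the families $\cV_{j,k}$ together, and assign $\lambda=5\sqrt{j+k}$ to the members of $\cV_{j,k}$. We have
\[
\sum_{j\ge1}\sum_{k\ge0}4n\cdot2^k\,e^{-25(j+k)/4}<\frac n{10},
\]
so Lemma~\ref{lem:colouring} applies. The resulting vector $\epsilon$ satisfies
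\[
|\epsilon\cdot v|\le15\sqrt n\,\sqrt{j+k}\;2^{-(j+k)/2}\qquad\text{for all $v$ in $\cV_{j,k}$.}
\]
Summing over $k$ gives the Proposition.
\end{proof}

\subsection{Completing the Proofs}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Take $\epsilon$ as in Proposition~\ref{pro:signs}, and cancel common factorials in \eqref{eq:long}. The factorial $((2a+1)k)!$ occurs in only one of the binomial coefficients, so it survives whenever $\epsilon_a\ne0$. The length of $R$ is therefore more than $n/4$. Its Landau function is
\[
f(t)=\epsilon\cdot\beta(t)+\sum_{j=1}^{m+2}c_j\big(\lfloor2^jt\rfloor-2\lfloor2^{j-1}t\rfloor\big).
\]
For $0\le t<1$, the coefficient of $c_j$ here is the $j$th binary digit of $t$. If $t<2^{-m-2}$ then $(2n+1)t<1$, so $\beta(t)=0$ and $f(t)\ge0$. Otherwise $2^{-j}\le t<2^{1-j}$ for some $j$ with $1\le j\le m+2$. The $j$th digit of $t$ is then $1$, and
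\[
f(t)\ge\epsilon\cdot\beta(t)+c_j\ge0.
\]
Thus $R$ is integral, by Lemma~\ref{lem:Landau}.

The height of $R$ is $\sum_a\epsilon_a+\sum_jc_j$. For $t$ just below $1$ we have $\beta(t)=(1,\dots,1)$, so $\sum_a\epsilon_a\le c_1$. By \eqref{eq:budget}, the height is at most $2C_0\sqrt n$.

Given $D\ge2\sqrt2\,C_0$, let $n$ be the largest power of two with $2C_0\sqrt n\le D$. Multiply $R$ by binomial coefficients with new, larger entries until the height is exactly $D$. Nothing cancels, so we obtain a ratio of rank one and height $D$ whose length exceeds $n/4\ge D^2/(32C_0^2)$. For the finitely many smaller $D$ we use a product of binomial coefficients. Hence there is $c_0>0$ such that, for every $D\ge1$, some ratio of rank one and height $D$ has length at least $c_0D^2$.

Suppose now that $1\le r<2D$, and put $D'=D-\lceil(r-1)/2\rceil$. This is an integer with $D'\ge(2D-r)/2>0$. Take a ratio of rank one, height $D'$, and length at least $c_0(D')^2$. Multiply it by $\lceil(r-1)/2\rceil$ binomial coefficients in $r-1$ new variables, using one central binomial coefficient if $r-1$ is odd. The result has rank $r$, height $D$, and length at least $\frac14c_0(2D-r)^2$. For $r=2D$, a product of $D$ binomial coefficients suffices. So we may take $c=c_0/4$. The last assertion of the Theorem follows from the case $r=1$ and \eqref{eq:upper}.
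\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
Heights are positive, by Theorem~\ref{thm:rank}(1), and they add under multiplication. So every integral factorial ratio of rank one is a product of irreducible ones. Factor in this way a ratio of height $D$ and length at least $cD^2$, and let $D_i$ and $N_i$ be the heights and lengths of the factors. Then $\sum_iD_i=D$ and $\sum_iN_i\ge cD^2$. Hence some factor satisfies
\[
N_i\ge cD\,D_i\ge cD_i^2.
\]
For this factor we have $N(D_i)\ge N_i\ge cD$. Since $N(\cdot)$ takes finite values, $D_i$ tends to infinity with $D$.
\end{proof}

\end{document}
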